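\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\cW}{\mathcal W}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\title[The Burr--Erd\H{o}s--Graham--S\'os problem for bipartite graphs]{The Burr--Erd\H{o}s--Graham--S\'os problem for bipartite graphs of diameter at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr, Erd\H{o}s, Graham, and S\'os asked for the smallest number $f(n,e,H)$ of colors with which some graph on $n$ vertices and $e$ edges can be edge-colored so that all copies of $H$ are rainbow. We answer this question asymptotically, at every edge density, for all connected bipartite graphs $H$ of diameter at least four. These include the even cycles of length at least eight. With $p=2e/n^2$ and $t=\lfloor1/p\rfloor$,
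\[
 f(n,e,H)=\frac{n^2}{2(t+1)^2}\left(1+\sqrt{\frac{(t+1)p-1}{t}}\right)^2+o(n^2),
\]
and a disjoint union of cliques attains this value. The formula fails for every connected bipartite graph of smaller diameter. The lower bound comes from a stable palette inequality, proved by an eigenvalue estimate, and from private resources attached to the edges, as in Shahab's work on the seven-cycle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Call an edge-coloring of a graph $G$ \emph{valid for $H$} if every copy of $H$ in $G$ is rainbow, that is, repeats no color. Copies need not be induced, and the coloring need not be proper. Let $f(n,e,H)$ be the smallest number of colors in a valid coloring of a graph with $n$ vertices and at least $e$ edges. The problem of determining this function was posed by Burr, Erd\H{o}s, Graham, and S\'os~\cite{BEGS} and appears in Chung and Graham's collection of Erd\H{o}s's problems~\cite{CG}.

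Leading constants have recently been found for odd cycles. Buci\'c, Chen, and Ma~\cite{BCM} showed that, for $k\ge4$ and $e>n^2/4$,
\begin{equation}\label{eq:bcm}
 f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+o(n^2),
\end{equation}
and Shahab~\cite{Shahab} obtained the constant $1/8$ for $C_7$ at $e=\lfloor n^2/4\rfloor+1$. In both results two disjoint cliques are optimal.

For bipartite $H$ the problem is nontrivial at every positive density, and less is known. Suppose that $H$ is connected and that $p=2e/n^2$ is fixed in $(0,1)$. By the original papers~\cite{BEGS,BEFGS}, $f(n,e,H)$ is quadratic in $n$ if $H$ has an induced matching of size two, and is $o(n^2)$ otherwise. S\'ark\"ozy and Selkow~\cite{SS} proved that it is superlinear unless $H$ is complete bipartite. Paths in hosts with linearly many edges were treated in~\cite{BEGS}, and two questions from that paper about the four-vertex path were answered by Li, Ning, and Xie~\cite{LNX} and by Yang~\cite{Yang}. To our knowledge, the leading constant in the quadratic case has remained open, even for long even cycles. We find it for every $H$ of diameter at least four.

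For $0<p\le1$, put
\begin{equation}\label{eq:psi}
 \psi(p)=\frac1{t+1}\left(1+\sqrt{\frac{(t+1)p-1}{t}}\right),\qquad t=\lfloor1/p\rfloor.
\end{equation}
Then $t$ disjoint cliques of order $\psi(p)n$, together with one clique on the remaining vertices, have about $pn^2/2$ edges. A \emph{wedge} is a path with two edges.

\begin{theorem}\label{thm:main}
Let $H$ be a connected bipartite graph with $h$ vertices and diameter at least four. Uniformly for $1\le e\le\binom n2$,
\begin{equation}\label{eq:main}
 f(n,e,H)=\frac12\,\psi\!\left(\frac{2e}{n^2}\right)^2n^2+o(n^2).
\end{equation}
If some wedge of $H$ lies in no four-cycle of $H$, the error term is $O(n^{2-1/(24h)})$.
\end{theorem}

The theorem covers, for example, all paths on at least five vertices and all hypercubes of dimension at least four. The power saving also gives asymptotics in sparser hosts.

\begin{corollary}\label{cor:even}
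For every fixed $k\ge4$, formula~\eqref{eq:main} holds for $H=C_{2k}$ with error $O(n^{2-1/(48k)})$. In particular, $f(n,e,C_{2k})$ is given by the right side of~\eqref{eq:bcm} when $e>n^2/4$, and
\[
 f(n,e,C_{2k})=(2+o(1))\frac{e^2}{n^2}
\]
when $e=o(n^2)$ and $e/n^{2-1/(96k)}\to\infty$.
\end{corollary}
\begin{proof}
The cycle $C_{2k}$ has diameter $k$ and contains no four-cycle. For the first special case, take $t=1$ in~\eqref{eq:psi}. For the second, use $\psi(p)=(1+o(1))p$ as $p\to0$; see Lemma~\ref{lem:profile}.
\end{proof}

Together with~\cite{BCM}, this shows that one formula holds above $n^2/4$ for all cycles of length at least eight. For trees we can treat the whole superlinear range.

\begin{theorem}\label{thm:trees}
If $T$ is a fixed tree of diameter at least four, $e\le\binom n2$, and $e/n\to\infty$, then
\[
 f(n,e,T)=\left(\frac12+o(1)\right)\psi\!\left(\frac{2e}{n^2}\right)^2n^2.
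\]
\end{theorem}

Our last theorem shows that the hypothesis on the diameter is necessary. Say that a connected bipartite graph is \emph{linked} if the following holds for every induced matching $\{ab,cd\}$ with $a,c$ in the same class: some common neighbor of $a$ and $c$ is adjacent to some common neighbor of $b$ and $d$.

\begin{theorem}\label{thm:three}
Let $H$ be a connected bipartite graph of diameter at most three, and let $\varepsilon>0$. Write $p=2e/n^2$.
\begin{enumerate}
\item There is $p_0>0$ such that, if $p$ tends to a limit in $(0,p_0)$, then $f(n,e,H)\le p^{5/2-\varepsilon}n^2$ for large $n$.
\item If $H$ is linked, the exponent $5/2$ in \textup{(i)} can be replaced by $3$.
\item If $H$ has an induced matching of size two, then $f(n,e,H)\ge p^3n^2/2-o(n^2)$, uniformly in $e$.
\end{enumerate}
\end{theorem}

Since $\psi(p)\ge p$, a connected bipartite graph satisfies~\eqref{eq:main} at all densities if and only if its diameter is at least four. The three-dimensional cube is linked: its induced matchings of size two are the antipodal pairs of edges, and the edge $\{010,110\}$ serves for the pair $\{000,100\},\{011,111\}$. Thus the coefficient of $n^2$ for the cube is $p^{3+o(1)}$ as $p\to0$. We do not determine the constant for diameter three. For $C_6$, our bounds leave the exponent of $p$ between $5/2$ and $3$.

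\subsection{Outline of the proof}
We follow the plan of Shahab~\cite{Shahab}. Each edge receives a \emph{private resource}, a set of vertices that it cannot share with another edge of its color. A finite palette inequality converts this restriction into a bound on the number of colors. The inequality is proved in a stable form, so that it applies to an arbitrary valid coloring once a few edges have been deleted.

Here the resource of $ab$ is essentially $N(a)\cup N(b)$. Suppose that these sets are disjoint within each color class and that there are $s^2/2$ colors. Averaging gives at most $sn/2$ edges, but this is sharp only when $s$ divides $n$. To account for the remainder, write $n=ts+\rho$ and consider the classes with more than $t$ edges. Their resources must be small on average, so their edges join vertices of low degree. The same edges form a graph of small spectral radius, so they cannot be concentrated on a few vertices. The resulting loss in the degree sum is $\rho(s-\rho)$, exactly the loss caused by a leftover clique of order $\rho$. This eigenvalue argument plays the role of the computer certificate in~\cite{Shahab}, and it permits color classes of any size.

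Counting the edges that meet a large set of nearby vertices, and inducting by vertex deletion, are also ingredients of~\cite{BCM}. Related work of Duke, Erd\H{o}s, and R\"odl~\cite{DER} and of Fox and Sudakov~\cite{FS} finds sets of about $p^3n^2$ and $p^2n^2$ edges lying pairwise on cycles of length at most six and at most eight, respectively.

Section~\ref{sec:palette} proves the palette inequality. Sections~\ref{sec:resources} and~\ref{sec:wedges} construct the resources and make the coloring proper. Section~\ref{sec:completion} proves Theorems~\ref{thm:main} and~\ref{thm:trees}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}.

\section{A stable palette bound}\label{sec:palette}
\subsection{The clique profile}
For integers $n\ge0$ and $s\ge1$, define
\[
 g(n,s)=ts^2+\rho^2,\qquad\text{where } n=ts+\rho,\quad 0\le\rho<s.
\]
Thus $g(n,s)=n^2$ if $n\le s$, and $g(n,s)=g(n-s,s)+s^2$ if $n\ge s$. Extend $\psi$ to the real line by setting $\psi(p)=0$ for $p\le0$ and $\psi(p)=1$ for $p\ge1$.

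\begin{lemma}[Properties of the profile]\label{lem:profile}
Let $n,s$ be positive integers.
\begin{enumerate}
\item For $p\le1$, we have $g(n,s)\ge pn^2$ if and only if $s\ge n\psi(p)$.
\item For $0\le p<1$, we have $p\le\psi(p)\le p/(1-p)$.
\item For all real $p,q$, we have $|\psi(p)-\psi(q)|\le3\sqrt{|p-q|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi(0)=0$, and on the interval $I_t=[1/(t+1),1/t]$ put
\[
 \varphi(\sigma)=t\sigma^2+(1-t\sigma)^2=\frac1{t+1}+t(t+1)\left(\sigma-\frac1{t+1}\right)^2.
\]
This is an increasing bijection of each $I_t$ onto itself, and its inverse is $\psi$. Since $g(n,s)=n^2\varphi(s/n)$ for $s\le n$, we obtain (i). The inequality $\varphi(\sigma)\le\sigma$ gives $\psi(p)\ge p$, and for $p\in I_t$ we have $\psi(p)\le1/t\le p/(1-p)$. This proves (ii).

For (iii) we may assume $0\le p<q\le1$. If $p,q$ lie in the same $I_t$, then $\psi(q)-\psi(p)\le\sqrt{q-p}$ by~\eqref{eq:psi}. In general, $[p,q]$ consists of whole intervals $I_t$, whose endpoints are fixed by $\psi$, and at most two partial ones. Hence $\psi(q)-\psi(p)\le(q-p)+2\sqrt{q-p}\le3\sqrt{q-p}$.
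\end{proof}

\subsection{Overlap}
Neighborhoods are open. For an edge $ab$, write $N(ab)=N(a)\cup N(b)$. Note that $w\in N(ab)$ if and only if $ab$ meets $N(w)$.

\begin{definition}\label{def:overlap}
In an edge-colored graph, let $m_P(w)$ be the number of edges $ab$ of the color class $P$ with $w\in N(ab)$. The \emph{overlap} at $w$ is
\[
 z(w)=\sum_P\bigl(m_P(w)-1\bigr)_+,
\]
where $x_+=\max\{x,0\}$.
\end{definition}
Deleting edges or vertices does not increase any overlap. Moreover,
\begin{equation}\label{eq:meeting}
 \text{any $k$ color classes together have at most $k+z(w)$ edges meeting $N(w)$.}
\end{equation}

\begin{theorem}[Stable palette bound]\label{thm:palette}
Let the edges of an $n$-vertex graph $G$ be colored with at most $r$ colors, and let $z\ge0$ satisfy $z(w)\le z$ for all $w$. If $s$ is a positive integer with $s^2\ge2r+2z$, then
\begin{equation}\label{eq:palette}
 2e(G)\le g(n,s)+(4zn)^{2/3}.
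\end{equation}
\end{theorem}
\begin{proof}
We induct on $n$; the case $n\le s$ is trivial. If some vertex $w$ has degree at least $s$, delete $s$ of its neighbors. By~\eqref{eq:meeting}, at most $r+z\le s^2/2$ edges are lost, and the induction hypothesis gives~\eqref{eq:palette}.

We may therefore assume that $n>s$ and that $u(v):=s-d(v)$ is positive for every $v$. Write $n=ts+\rho$ with $0\le\rho<s$, and put $y=2e(G)-ts^2-\rho^2$. There is nothing to prove unless $y>0$. We have
\begin{equation}\label{eq:deficit}
 \sum_vu(v)=sn-2e(G)=\rho(s-\rho)-y.
\end{equation}
Call a color class \emph{large} if it has more than $t$ edges, and let $F$ be the spanning subgraph formed by the large classes. Set
\[
 X=\sum_{P\text{ large}}(|P|-t),\qquad x=\sqrt{2X+2z}.
\]
There are at most $X$ large classes. Also $X\ge e(G)-tr$ and $2r\le s^2$, so
\begin{equation}\label{eq:x}
 x^2\ge2X\ge\rho^2+y.
\end{equation}
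We estimate $\Sigma=\sum_{ab\in E(F)}\min\{u(a),u(b)\}$ from both sides.

Since $\min\{u(a),u(b)\}\ge s-|N(ab)|$, a large class $P$ contributes at least
\[
 s|P|-\sum_wm_P(w)\ge s|P|-n-\sum_w\bigl(m_P(w)-1\bigr)_+.
\]
Here $s|P|-n=s(|P|-t)-\rho\ge(|P|-t)(s-\rho)$. Summing over the large classes gives
\begin{equation}\label{eq:sigmalower}
 \Sigma\ge X(s-\rho)-zn.
\end{equation}

Now let $A$ be the adjacency matrix of $F$. The row of $A^2$ indexed by $w$ has sum $\sum_{v\in N_F(w)}d_F(v)$. This is at most twice the number of edges of $F$ meeting $N(w)$, so by~\eqref{eq:meeting} it is at most $2(X+z)=x^2$. The spectral radius of a nonnegative matrix is at most its largest row sum, so that of $A$ is at most $x$. Evaluating the quadratic form of $A$ at $(\sqrt{u(v)})_v$ and using~\eqref{eq:deficit}, we get
\begin{equation}\label{eq:sigmaupper}
 2\Sigma\le2\sum_{ab\in E(F)}\sqrt{u(a)u(b)}\le x\bigl(\rho(s-\rho)-y\bigr).
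\end{equation}
Combine~\eqref{eq:sigmalower} and~\eqref{eq:sigmaupper}, and substitute $2X=x^2-2z$. The result is
\[
 x(x-\rho)(s-\rho)+xy\le2z(s-\rho)+2zn\le4zn.
\]
By~\eqref{eq:x}, $x\ge\rho$ and $x\ge\sqrt y$. Hence $y^{3/2}\le4zn$, as required.
\end{proof}

\section{Private resources}\label{sec:resources}
Copies of $H$ will be built with the standard convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.

\begin{lemma}[Common intersections]\label{lem:kst}
Let $0<\beta\le1$ and $m\ge2h/\beta$. If $S_1,\dots,S_m$ are subsets of a finite nonempty set $\Omega$, each of size at least $\beta|\Omega|$, then some $h$ of them have at least $(\beta/2)^h|\Omega|$ common elements.
\end{lemma}
\begin{proof}
Let $k(\omega)$ be the number of indices $i$ with $\omega\in S_i$. Its mean is at least $\beta m$. By convexity, the average size of an $h$-fold intersection is
\[
 \sum_\omega\frac{\binom{k(\omega)}h}{\binom mh}
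 \ge\sum_\omega\left(\frac{(k(\omega)-h)_+}m\right)^h
 \ge|\Omega|\left(\beta-\frac hm\right)^h\ge\left(\frac\beta2\right)^h|\Omega|.\qedhere
\]
\end{proof}

Let $G$ be a graph on $n$ vertices and let $0<\gamma<1$. For each ordered pair $(a,b)$ of adjacent vertices, define
\begin{equation}\label{eq:resource}
 R(a,b)=\{w\in N(b):|N(a)\cap N(w)|\ge\gamma n\}.
\end{equation}
The resource of the edge $ab$ is $R(ab)=R(a,b)\cup R(b,a)\subseteq N(ab)$. On average the resources miss very little:
\begin{equation}\label{eq:loss}
 \sum_{(a,b)}|N(b)\setminus R(a,b)|\le\gamma n^3.
\end{equation}
Indeed, the sum counts triples $(a,b,w)$ in which $b$ is one of fewer than $\gamma n$ common neighbors of $a$ and $w$.

\begin{lemma}[Resources are nearly private]\label{lem:private}
Let $H$ be a connected bipartite graph on $h$ vertices, and assume $(\gamma^2/2)^hn\ge2h+4$. Let $ab$ and $cd$ be distinct edges of the same color in a valid coloring of $G$. Then
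\[
 |R(a,b)\cap R(d,c)|<3h/\gamma^2
\]
in each of the following cases:
\begin{enumerate}
\item the two edges are disjoint, and $H$ has diameter at least four;
\item $b=c$, and some wedge of $H$ lies in no four-cycle of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Then the intersection contains at least $2h/\gamma^2$ vertices $w\notin\{a,d\}$. Each of them is adjacent to $b$ and $c$, and the set
\[
 S_w=\bigl(N(a)\cap N(w)\bigr)\times\bigl(N(d)\cap N(w)\bigr)\subseteq V(G)^2
\]
has size at least $\gamma^2n^2$. Lemma~\ref{lem:kst} gives a set $X$ of $h$ such vertices with $|\bigcap_{w\in X}S_w|\ge(\gamma^2/2)^hn^2$. This intersection is a product of two sets, each of size at most $n$. Hence $X$ has at least $2h+4$ common neighbors in $N(a)$, and at least as many in $N(d)$. Choose disjoint $h$-sets $B\subseteq N(a)$ and $C\subseteq N(d)$ among these common neighbors, avoiding $a,b,c,d$. The set $X$ is completely joined to $B\cup C\cup\{b,c\}$ and contains none of $a,b,c,d$.

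In case (i), take a path $a_0b_0w_0c_0d_0$ in $H$ whose ends are at distance four. In case (ii), take a wedge $a_0b_0d_0$ lying in no four-cycle, and put $c_0=b_0$. Let $U$ be the class of $H$ containing $a_0$ and $d_0$, and let $U'$ be the other class. Send $a_0,b_0,c_0,d_0$ to $a,b,c,d$. Extend this injectively by sending the rest of $U$ into $X$, the remaining neighbors of $a_0$ into $B$, and the rest of $U'$ into $C$.

The neighbors of $a_0$ are sent into $B\cup\{b\}\subseteq N(a)$. No neighbor of $d_0$ other than possibly $c_0$ is adjacent to $a_0$, so the neighbors of $d_0$ are sent into $C\cup\{c\}\subseteq N(d)$. Every other edge of $H$ is sent to a pair between $X$ and $B\cup C\cup\{b,c\}$. We have found a copy of $H$ containing $ab$ and $cd$, contrary to validity.
\end{proof}

\section{Removing monochromatic wedges}\label{sec:wedges}
Lemma~\ref{lem:private}(i) says nothing about adjacent edges, so we first make the coloring proper. For general $H$ we use the triangle removal lemma~\cite{RS} in the following form.

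\begin{theorem}[Triangle removal]\label{thm:removal}
Given $\alpha>0$, there exists $\zeta>0$ such that every $N$-vertex graph with at least $\alpha N^2$ edge-disjoint triangles has at least $\zeta N^3$ triangles.
\end{theorem}

The device of closing a wedge by an auxiliary edge before applying this theorem is taken from the length-two cleanup in~\cite{Shahab}.

\begin{lemma}[Wedge cleanup]\label{lem:wedge}
Let $H$ be a connected bipartite graph on $h\ge3$ vertices, and let $0<\varepsilon<1$. For $n$ large in terms of $h$ and $\varepsilon$, every valid coloring of an $n$-vertex graph $G$ can be made proper by deleting at most $4\varepsilon n^2$ edges.
\end{lemma}
\begin{proof}
Every wedge of $K_{h,h}$ lies in a copy of $H$ inside $K_{h,h}$. Hence no monochromatic wedge of $G$ lies in a $K_{h,h}$.

Take a maximal family $\cW$ of edge-disjoint monochromatic wedges. Deleting its edges makes the coloring proper, so suppose for a contradiction that $|\cW|>2\varepsilon n^2$. At most $\varepsilon n^2$ members have a center of degree less than $\varepsilon n$. Discard them.

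Suppose that at least $2h/\varepsilon$ of the remaining wedges have the same two ends. Their centers are distinct, and by Lemma~\ref{lem:kst} some $h$ of these centers have at least $(\varepsilon/2)^hn\ge h$ common neighbors. The two ends are among them, so a monochromatic wedge lies in a $K_{h,h}$, which is impossible. We can therefore select a family $\cW'$ of at least $\varepsilon^2n^2/(2h)$ wedges with distinct pairs of ends. Write each of them as an ordered triple $(a,b,d)$ with center $b$.

On $V(G)\times\{1,2,3\}$, form the union of the triangles $\{(a,1),(b,2),(d,3)\}$ for $(a,b,d)\in\cW'$. These triangles are edge-disjoint. By Theorem~\ref{thm:removal}, the union has at least $2\gamma n^3$ triangles, where $0<\gamma<1$ depends only on $h$ and $\varepsilon$. A triangle $\{(a,1),(w,2),(d,3)\}$ determines a unique wedge $(a,b,d)\in\cW'$, and $w\in N(a)\cap N(d)$. Thus there are at least $2\gamma n^3$ pairs consisting of a wedge $(a,b,d)\in\cW'$ and a common neighbor $w$ of its ends.

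Define the resources~\eqref{eq:resource} with this $\gamma$. The ordered pair $(b,a)$ determines the wedge, so by~\eqref{eq:loss} at most $\gamma n^3$ of these pairs have $w\notin R(b,a)$. Since $|\cW'|\le n^2$, some wedge $(a,b,d)$ has at least $\gamma n$ vertices $w\in N(a)\cap N(d)$ with $|N(b)\cap N(w)|\ge\gamma n$. Apply Lemma~\ref{lem:kst} to the sets $N(b)\cap N(w)$ with $w\ne b$. We obtain $h$ such vertices that, together with $b$, have at least $(\gamma/2)^hn\ge h$ common neighbors. These include $a$ and $d$. Again a monochromatic wedge lies in a $K_{h,h}$, a contradiction.
\end{proof}

From now until the end of Section~\ref{sec:completion}, put
\begin{equation}\label{eq:gamma}
 \gamma=n^{-1/(4h)}.
\end{equation}
Then $(\gamma^2/2)^hn=2^{-h}\sqrt n$, so Lemma~\ref{lem:private} applies for large $n$.

\begin{lemma}[Wedge cleanup with a power saving]\label{lem:wedgepower}
Let $H$ be a connected bipartite graph on $h$ vertices with a wedge lying in no four-cycle. For large $n$, every valid coloring of an $n$-vertex graph $G$ can be made proper by deleting at most $4\sqrt\gamma\,n^2$ edges.
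\end{lemma}
\begin{proof}
Compute all degrees and resources in $G$. Delete an edge if, for one of its orientations $(a,b)$, either $d(b)<3\sqrt\gamma\,n$ or $|N(b)\setminus R(a,b)|>\sqrt\gamma\,n$. The first condition removes at most $3\sqrt\gamma\,n^2$ edges, and by~\eqref{eq:loss} the second removes at most $\sqrt\gamma\,n^2$. Two surviving edges $ab$ and $db$ satisfy
\[
 |R(a,b)\cap R(d,b)|\ge\sqrt\gamma\,n\ge3h/\gamma^2.
\]
By Lemma~\ref{lem:private}(ii), their colors differ.
\end{proof}

\section{From valid colorings to the asymptotic formula}\label{sec:completion}
\subsection{The lower bound}
We first show that a proper valid coloring has small overlap after a further cleanup.

\begin{proposition}[Small overlap]\label{prop:overlap}
Let $H$ be as in Theorem~\ref{thm:main} and let $n$ be large. Suppose that an $n$-vertex graph $G$ has a proper valid coloring with at most $r$ colors. After at most $2\sqrt\gamma\,n^2$ edges are deleted, the remaining graph has a coloring with at most $r+\gamma n^2$ colors in which every overlap is at most $\sqrt\gamma\,n^2$.
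\end{proposition}
\begin{proof}
Split each color class into as few pieces as possible of size at most $\lceil1/\gamma\rceil$, and give each piece its own color. The new coloring is proper and valid, and it uses at most $r+\gamma n^2$ colors. It has at most $n^2/(4\gamma)$ unordered pairs of edges of equal color. Applying Lemma~\ref{lem:private}(i) to the four orientations of such a pair gives $|R(ab)\cap R(cd)|\le12h/\gamma^2$.

Fix a new class $P$ and a vertex $w$. Let $k$ be the number of edges $ab\in P$ with $w\in R(ab)$, and let $j$ be the number with $w\in N(ab)\setminus R(ab)$. Then
\[
 \bigl(m_P(w)-1\bigr)_+=(j+k-1)_+\le j+\binom k2.
\]
Sum this over $P$ and $w$. By~\eqref{eq:loss} and~\eqref{eq:gamma}, for large $n$,
\[
 \sum_wz(w)\le\gamma n^3+\frac{n^2}{4\gamma}\cdot\frac{12h}{\gamma^2}\le2\gamma n^3.
\]
So at most $2\sqrt\gamma\,n$ vertices have overlap greater than $\sqrt\gamma\,n^2$. Delete all edges at these vertices. Their overlaps become zero, and no other overlap increases.
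\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices, at least $e=pn^2/2$ edges, and a valid coloring with $r$ colors. Delete $\ell$ edges to make the coloring proper, and then apply Proposition~\ref{prop:overlap}. The resulting colored graph satisfies the hypotheses of Theorem~\ref{thm:palette} with $r+\gamma n^2$ in place of $r$ and with
\[
 z=\sqrt\gamma\,n^2,\qquad s=\left\lceil\sqrt{2r+4\sqrt\gamma\,n^2}\right\rceil.
\]
Therefore
\[
 2e-2\ell-4\sqrt\gamma\,n^2\le g(n,s)+3\gamma^{1/3}n^2.
\]
With $\eta=2\ell/n^2+7\gamma^{1/3}$, this gives $g(n,s)\ge(p-\eta)n^2$. By Lemma~\ref{lem:profile},
\[
 \sqrt{2r}+2\gamma^{1/4}n+1\ge s\ge n\psi(p-\eta)\ge n\bigl(\psi(p)-3\sqrt\eta\bigr).
\]
Since $(\psi(p)-\theta)_+^2\ge\psi(p)^2-2\theta$ for all $\theta\ge0$, we conclude that
\begin{equation}\label{eq:lower}
 r\ge\frac12\psi(p)^2n^2-\left(3\sqrt\eta+2\gamma^{1/4}+\frac1n\right)n^2.
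\end{equation}
Lemma~\ref{lem:wedge} allows $\ell=o(n^2)$, uniformly over all graphs and valid colorings, and then the error in~\eqref{eq:lower} is $o(n^2)$. If $H$ has a wedge in no four-cycle, Lemma~\ref{lem:wedgepower} allows $\ell\le4\sqrt\gamma\,n^2$. In that case $\eta\le15\gamma^{1/3}$, and the error is $O(\gamma^{1/6}n^2)=O(n^{2-1/(24h)})$.
\end{proof}

\subsection{The upper bound}
We use disjoint cliques with a common palette, as in~\cite{BEGS,BCM}.

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
Put $p=2e/n^2$, so that $p+1/n\le1$, and let $s=\lceil n\psi(p+1/n)\rceil$. Take $\lfloor n/s\rfloor$ disjoint cliques of order $s$ and one clique on the remaining vertices. By Lemma~\ref{lem:profile}(i), this graph has $(g(n,s)-n)/2\ge e$ edges. Color the edges of each clique injectively from one set of $\binom s2$ colors. As $H$ is connected, the coloring is valid. Thus
\begin{equation}\label{eq:upper}
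 \sqrt{2f(n,e,H)}\le n\psi(p+1/n)+1.
\end{equation}
Lemma~\ref{lem:profile}(iii) now gives $f(n,e,H)\le\psi(p)^2n^2/2+O(n^{3/2})$.
\end{proof}

\subsection{Trees}
For trees, a bound on the minimum degree already makes the resources disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $T$ have $h$ vertices, and consider a valid coloring with $r$ colors of a graph with $n$ vertices and at least $e=pn^2/2$ edges. While some vertex has degree between $1$ and $h-1$, delete its edges. At most $hn$ edges are lost. In the remaining graph, every path with two, three, or four edges extends to a copy of $T$: identify it with a subpath of $T$ and embed the other vertices greedily.

Any two distinct edges meeting $N(w)$ lie on such a path. If they share a vertex, they form a wedge. If they are disjoint and one contains $w$, they lie on a path with three edges. Otherwise they lie on a path with four edges and center $w$. Hence all overlaps vanish, and Theorem~\ref{thm:palette} gives $2e-2hn\le g(n,\lceil\sqrt{2r}\rceil)$. With Lemma~\ref{lem:profile}(i) and~\eqref{eq:upper}, we obtain
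\[
 n\psi(p-2h/n)-1\le\sqrt{2f(n,e,T)}\le n\psi(p+1/n)+1.
\]
Since $pn\to\infty$, both bounds are $(1+o(1))n\psi(p)$. This follows from Lemma~\ref{lem:profile}(ii) when $p\le n^{-1/4}$, and from parts (ii) and (iii) of that lemma when $p>n^{-1/4}$.
\end{proof}

\section{Diameter at most three}\label{sec:three}
\subsection{A construction that beats the cliques}
We combine the induced matchings of Ruzsa and Szemer\'edi~\cite{RS} with the equations defining Wenger's graphs~\cite{Wenger}. Induced matchings were used for the four-vertex path in~\cite{LNX}, and random lifts of complete bipartite graphs were used for the Duke--Erd\H{o}s--R\"odl problem in~\cite{Li}. We need Behrend's theorem~\cite{Behrend}: the set $\{1,\dots,m\}$ has a subset of size $m^{1-o(1)}$ with no nontrivial three-term arithmetic progression.

\begin{lemma}[Induced matchings without short cycles]\label{lem:lift}
Let $j\in\{1,2\}$ and let $q$ be a large prime. There is a bipartite graph $\Lambda_j$ with $2q^{j+1}$ vertices and $q^{j+2-o(1)}$ edges that has no cycle of length at most $2j+2$ and whose edges can be partitioned into at most $q$ induced matchings.
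\end{lemma}
\begin{proof}
Put $m=\lfloor q/3\rfloor$, and let $A\subseteq\{1,\dots,m\}$ be given by Behrend's theorem. Let $\Gamma$ be the bipartite graph between two copies of $\{1,\dots,q\}$ whose edge set is the union of the matchings
\[
 M_c=\{(c+a,c+2a):a\in A\},\qquad 1\le c\le m.
\]
An edge determines $c$ and $a$, so $\Gamma$ has $m|A|=q^{2-o(1)}$ edges. If $a,a'\in A$ and $(c+a,c+2a')$ is an edge, then $2a'-a\in A$, which forces $a=a'$. Thus each $M_c$ is induced.

Identify $\{1,\dots,q\}$ with $\F_q$. Both classes of $\Lambda_j$ are copies of $\F_q\times\F_q^j$, and $(x,\alpha)$ is adjacent to $(y,\beta)$ when
\[
 (x,y)\in E(\Gamma)\qquad\text{and}\qquad\alpha+\beta=(xy,\dots,x^jy).
\]
Each edge of $\Gamma$ is replaced by a perfect matching between two fibers of size $q^j$. This gives the stated number of edges, and the edges above each $M_c$ form an induced matching.

Suppose that $(x_1,\alpha_1),(y_1,\beta_1),\dots,(x_k,\alpha_k),(y_k,\beta_k)$ is a cycle with $2\le k\le j+1$. A vertex has at most one neighbor in each fiber, and $k\le3$. Hence the $x_i$ are distinct, and so are the $y_i$. With indices modulo $k$, we have $\beta_i-\beta_{i-1}=(y_i-y_{i-1})(x_i,\dots,x_i^j)$. Summing over $i$ gives
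\[
 \sum_{i=1}^k(y_i-y_{i-1})x_i^l=0\qquad(0\le l\le j),
\]
the case $l=0$ being automatic. The Vandermonde matrix of $x_1,\dots,x_k$ is invertible, so $y_i=y_{i-1}$ for all $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}\textup{(i)} and \textup{(ii)}]
Take $j=2$ for (i) and $j=1$ for (ii). Replace every vertex of $\Lambda_j$ by $L=\lfloor n/(2q^{j+1})\rfloor$ numbered copies and every edge by a complete bipartite graph. Add isolated vertices to reach order $n$. Color an edge by the index of its induced matching together with the numbers of its two endpoints, listed in the order of the two classes. For $n\ge4q^{j+1}$, this graph has at least $q^{-j-o(1)}n^2$ edges, where $o(1)$ refers to $q\to\infty$. The number of colors is at most $qL^2\le q^{-2j-1}n^2$.

Suppose that two distinct edges in a copy of $H$ have the same color. They project to distinct edges $ab,cd$ of an induced matching of $\Lambda_j$, labeled so that $a$ and $c$ are in the same class. Since $H$ is connected, the vertices of the copy above $a$ and $c$ lie in the same class of $H$. Its diameter is at most three, so they have a common neighbor. The same applies to $b$ and $d$. Thus $\Lambda_j$ has vertices $y\in N(a)\cap N(c)$ and $x\in N(b)\cap N(d)$. Because the matching is induced, $y\notin\{b,d\}$ and $x\notin\{a,c\}$.

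For $j=2$, the six-cycle $aycdxb$ is a contradiction. For $j=1$, note that the two edges form an induced matching in the copy of $H$. As $H$ is linked, we can choose $x$ and $y$ adjacent, and the four-cycle $abxy$ is a contradiction. So the coloring is valid in both cases.

Finally, choose $\kappa>0$ with $(2j+1)/(j+\kappa)>2+1/j-\varepsilon$. For small $p$, take a prime $q$ between $\frac12p^{-1/(j+\kappa)}$ and $p^{-1/(j+\kappa)}$. For large $n$, the graph has at least $q^{-j-\kappa}n^2\ge pn^2$ edges, and the number of colors is at most
\[
 32\,p^{(2j+1)/(j+\kappa)}n^2\le p^{2+1/j-\varepsilon}n^2.\qedhere
\]
\end{proof}

\subsection{A cubic lower bound}
For the last assertion we take the resource of an edge to be a set of edges.

\begin{proof}[Proof of Theorem~\ref{thm:three}\textup{(iii)}]
Fix $0<\delta<1$ and a valid coloring with $r$ colors of a graph with at least $e$ edges. By Lemma~\ref{lem:wedge}, we may pass to a properly colored spanning subgraph $G$ with $m\ge e-\delta n^2$ edges. Split the color classes into at most $r+\delta n^2$ pieces, each of size at most $K=\lceil1/\delta\rceil$.

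For $ab\in E(G)$, let $T(ab)$ be the set of edges that can be written as $xy$ with $x\in N(a)$ and $y\in N(b)$. Each closed walk $abyx$ of length four has $xy\in T(ab)$, and each pair $(ab,xy)$ arises from at most four such walks. The largest eigenvalue of $G$ is at least $2m/n$, so there are at least $(2m/n)^4$ closed walks of length four. Consequently,
\begin{equation}\label{eq:closedwalks}
 \sum_{ab\in E(G)}|T(ab)|\ge\frac{4m^4}{n^4}.
\end{equation}

We claim that $|T(ab)\cap T(cd)|=o(n^2)$, uniformly over distinct edges $ab,cd$ of equal color. Suppose that the intersection has size at least $2\beta n^2$, where $\beta>0$ is fixed. After possibly exchanging $c$ and $d$, there are at least $\beta n^2$ adjacent ordered pairs $(x,y)$ with $x\in N(a)\cap N(c)$ and $y\in N(b)\cap N(d)$. At least $\beta n/2$ vertices $x$ then occur in at least $\beta n/2$ pairs each. Put $h=|V(H)|$. For large $n$, Lemma~\ref{lem:kst} gives disjoint, completely joined $h$-sets
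\[
 X\subseteq N(a)\cap N(c),\qquad Y\subseteq N(b)\cap N(d)
\]
that avoid $a,b,c,d$. Let $\{a_0b_0,c_0d_0\}$ be an induced matching of $H$ with $a_0,c_0$ in the same class. Send $a_0,b_0,c_0,d_0$ to $a,b,c,d$, the rest of the class of $a_0$ into $Y$, and the rest of the other class into $X$. This produces a copy of $H$ that is not rainbow, and the claim follows.

Since $K$ is fixed, the sum of $|T(ab)|$ over one piece is at most $m+o(n^2)$. By~\eqref{eq:closedwalks},
\[
 (r+\delta n^2)\bigl(m+o(n^2)\bigr)\ge\frac{4m^4}{n^4}.
\]
If $m\ge\delta n^2$, this gives $r\ge4e^3/n^4-O(\delta n^2)$ for large $n$, with an absolute implied constant. If $m<\delta n^2$, the same bound is trivial. As $4e^3/n^4=p^3n^2/2$ and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
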